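# When is a uniform *Wolbachia* release optimal? Sharp global and local criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duprez, Hélie, Privat and Vauchelet studied the optimal spatial release of *Wolbachia*-infected mosquitoes and asked when the uniform release is a global minimizer. We prove that it is the unique global minimizer for all budgets and horizons if and only if $D\mu_1(\Omega)\ge d_{un}\big(s_h+(s_f+\delta-1)/2\big)$, where $\mu_1$ is the first positive Neumann eigenvalue. We also find an explicit budget above which it is the unique global minimizer on every domain. For a fixed horizon, we give a spectral test for local optimality, which also decides global optimality for small budgets. The test shows that the local optimality assertion in the main theorem of that paper is incorrect, and replaces it.

## 1. Problem and results

Let $\Omega$ be a bounded connected Lipschitz domain, in any dimension. Its Neumann eigenvalues are $0=\mu_0<\mu_1\le\mu_2\le\cdots$, and $\langle\cdot\rangle$ denotes the mean over $\Omega$. The problem of [7] is to minimize
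$$J_T(u)=\frac12\int_\Omega(1-p(T,x))^2\,dx\qquad\text{subject to}\qquad 0\le u\le M,\quad \langle u\rangle\le c,$$
where
$$p_t-D\Delta p=f(p),\qquad \partial_\nu p=0,\qquad p(0)=G^{-1}(u),\qquad G(p)=\int_0^p\frac{dy}{g(y)}.$$
The total budget is $C=c|\Omega|$. We write the biological parameters of [7] as
$$s=s_h\in(0,1),\qquad k=1-s_f\in(0,1),\qquad \delta>1,\qquad d=d_{un}>0,\qquad K>0,$$
and set $\kappa=\delta-k$, $\theta=\kappa/(\delta s)$ and $w=1+s-k$. The nonlinearities are
$$f(p)=\frac{\delta ds\,p(1-p)(p-\theta)}{h(p)},\qquad g(p)=\frac{(1-p)(1-sp)}{K\,h(p)},\tag{1}$$
with $h(p)=1-wp+sp^2=(1-p)(1-sp)+kp$. Our only assumptions on the parameters are those of the main theorem of [7]:
$$0<\theta<1,\qquad f''>0\ \text{ on }(0,\theta).\tag{H}$$

If $c\ge M$, the minimizer is $u\equiv M$ [7, Theorem 3.1(i)], so we assume $0<c<M$. The *uniform release* is $u\equiv c$. Let $\Phi_t$ be the flow of $\dot p=f(p)$, and put
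$$a=G^{-1}(c),\qquad \bar p(t)=\Phi_t(a),\qquad E(t)=\Phi_t'(a)=\exp\int_0^tf'(\bar p).$$

### Previous results

Theorem 3.1 of [7] (we use the arXiv numbering) states that a minimizer exists and that the uniform release is a critical point. It also asserts that the uniform release is a local minimizer whenever $c\le G(\theta)$. Proposition 3.2 there gives examples where it is not a global minimizer. Remark 3.3 leaves open the problem of finding necessary and sufficient conditions for global optimality.

Global optimality of constants is known when $f=0$ and $G=\mathrm{id}$ [2]. It is also known for concave $f$, with $G=\mathrm{id}$ and the objective $\int p(T)$, by Nadin and Toledo Marrero [10]. Convex $f$ on an interval is treated in [9].

For the nonlinearities (1), Almeida, Bellver-Arnau, Peltier and Vauchelet [1] analyse the minimizers when $D=0$. They allow a variable $K$, and assume that a certain function changes sign at most once.

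To our knowledge, no global optimality theorem was known for (1) with $D>0$ and $c<M$.

### New results

Set
$$\lambda_*=d\Big(s+\frac\kappa2\Big)=d_{un}\Big(s_h+\frac{s_f+\delta-1}{2}\Big).$$

**Theorem 1 (sharp global criterion).** *For given $\Omega$ and $D>0$, the following are equivalent.*

1. *$D\mu_1\ge\lambda_*$.*
2. *For all $T>0$ and $0<c<M$, the uniform release is the unique global minimizer.*
3. *For all $T>0$ and $0<c<M$, it is a local minimizer in $L^\infty$.*

For a fixed horizon $T$, for $c\in[0,M]$ and $\lambda\ge0$, define
$$\sigma_c(\lambda)=-\frac{g'(a)}{g(a)}-\int_0^Tf''(\bar p(t))E(t)e^{-2\lambda t}\,dt+\frac{E(T)e^{-2\lambda T}}{1-\bar p(T)}.$$
Call $c$ *stable* if $\sigma_c(D\mu_n)>0$ for all $n\ge1$, and *unstable* if $\sigma_c(D\mu_n)<0$ for some $n\ge1$.

**Theorem 2 (fixed horizon).** *Fix $\Omega,D,T,M$. In this theorem, $f\in C^2[0,1]$ and $g\in C^1[0,1]$ may be any functions with $f(0)=f(1)=g(1)=0$ and $g'<0$ on $[0,1)$.*

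1. *If $c\in(0,M)$ is stable, the uniform release is a strict local minimizer in $L^1$. If $c$ is unstable, it is not a local minimizer, even in $L^\infty$.*
2. *Let $c_0\in\{0,M\}$, and let $c\in(0,M)$ be close enough to $c_0$. If $c_0$ is stable, the uniform release is the unique global minimizer. If $c_0$ is unstable, it is not a local minimizer.*

For (1), the small-budget test is explicit. For $0\le\lambda<\lambda_*$, put
$$\tau(\lambda)=\frac1{2\lambda+d\kappa}\log\frac{2\lambda+d\kappa+2dk(s+\kappa)}{2k(\lambda_*-\lambda)}.$$
Let $T_\Omega=\min\{\tau(D\mu_n):n\ge1,\ D\mu_n<\lambda_*\}$, with $\min\emptyset=\infty$.

**Corollary 3.**

1. *Fix $\Omega,D,T,M$. If $T<T_\Omega$, the uniform release is the unique global minimizer for all small $c$. If $T>T_\Omega$, then for all small $c$ it fails to be a local minimizer.*
2. *For every $c\in(0,G(\theta))$ and $M>c$, it fails to be a local minimizer when $T$ is large enough and $D\mu_1$ is small enough.*

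The last theorem needs no information about the domain or the diffusion. Let $P_t=\Phi_t\circ G^{-1}$. We will show that the yield per mosquito $P_t(u)/u$, extended continuously to $u=0$, has a unique maximizer $u_*(t)\in[0,\infty)$, which is continuous in $t$. Set
$$c_*(T)=\max_{0\le t\le T}u_*(t).$$

**Theorem 4 (budget threshold).** *Fix $\Omega$, $T$ and $0<c<M$.*

1. *If $c\ge c_*(T)$, the uniform release is the unique global minimizer for every $D>0$. The same holds for every positive piecewise constant diffusivity $D(t)$.*
2. *If $c<c_*(T)$, it is not a global minimizer for some diffusivity $D(t)$ taking two positive values.*
3. *We have $c_*(T)=0$ if and only if*
$$T\le T_0:=\frac1{d\kappa}\log\frac{2s+2\kappa}{2s+\kappa}.$$
*Moreover $\sup_Tc_*(T)=G(a_\infty)$, where $a_\infty$ is the smallest root in $(\theta,1)$ of*
$$f(a)=r_*\,g(a)G(a),\qquad r_*=\max_{0<p\le1}\frac{f(p)}p.$$

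**Example.** The parameters used in [7] are $s=k=0.9$, $\delta=4/3$ and $d=0.27$. They give $\lambda_*=0.3015$, $T_0\approx1.52$ and $a_\infty\approx0.478$, while $\theta=13/36$. For $D=1$, the conditions of Theorem 1 hold on an interval exactly when its length is at most $\pi/\sqrt{\lambda_*}\approx5.72$.

**Correction to [7].** The simulations in [7] use $\Omega=(0,30)$, $D=1$ and $T=40$. Here $T_\Omega\le\tau(\pi^2/900)<3$, so small uniform releases are not local minimizers. This contradicts the second assertion of [7, Theorem 3.1(ii)].

The cause is a sign error in the second derivative computed there. The difference $\int\dot q\dot p(0)-\int\dot q\dot p(T)$ is replaced by $+\iint\partial_t(\dot q\dot p)$, which reverses the term containing $f''$. Our computation in Section 4 is independent of that formula. At $\lambda=0$ it agrees with [1], whose critical time is $\tau(0)$.

**Methods.** Using a spectral gap to compare a reaction–diffusion equation with its ODE is classical [5]. The new ingredient in Theorem 1 is an entropy–variance inequality with the optimal constant $\lambda_*$ (Proposition 8). Its proof starts from the variational formula for entropies of convex functions; see [4]. Theorem 2 uses a standard compactness scheme for second-order conditions, as in [3]. Theorem 4 transports $G$ along the flow and takes its convex envelope.

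## 2. Preliminaries

Write $\|v\|^2=\langle v^2\rangle$, $\operatorname{Var}v=\|v-\langle v\rangle\|^2$ and $L=\max|f'|$. We use the following standard facts.

- The Neumann semigroup $S_t=e^{tD\Delta}$ is a strongly continuous semigroup of positive contractions on $L^2$. For $t>0$ it is compact, and bounded from $L^2$ to $L^\infty$ [6, §2.4]. In particular, the eigenfunctions $\varphi_n$, normalized by $\|\varphi_n\|=1$, are bounded.
- The solution $p$ lies in $C([0,T];L^2)\cap L^2(0,T;H^1)\cap H^1_{\rm loc}((0,T];L^2)$. By comparison, $0\le p(t)\le\Phi_t(G^{-1}(M))<1$.
- Backward uniqueness holds [8]: if $\xi_t-D\Delta\xi=V\xi$ with Neumann conditions, $V$ is bounded and $\xi(T)=0$, then $\xi\equiv0$.

If $\Psi(t,p)$ is $C^1$ and $\Psi_p$ is locally Lipschitz in $p$, then for a.e. $t$,
$$\frac d{dt}\langle\Psi(t,p)\rangle=\langle\Psi_t+f\Psi_p\rangle-D\big\langle\nabla[\Psi_p(t,p)]\cdot\nabla p\big\rangle.\tag{2}$$
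The last mean is nonnegative when $\Psi$ is convex in $p$.

**Lemma 5.** *If $\langle p(T)\rangle\le\bar p(T)$ and $u\not\equiv c$, then $J_T(u)>J_T(c)$.*

*Proof.* We have
$$\frac{2J_T(u)}{|\Omega|}=(1-\langle p(T)\rangle)^2+\operatorname{Var}p(T)\ge(1-\bar p(T))^2.$$
Equality forces $p(T)\equiv\bar p(T)$. Backward uniqueness for $p-\bar p$ then gives $u\equiv c$. For piecewise constant $D(t)$, apply it on each time interval. ∎

Dividing $u,c,M$ by $K$, we assume $K=1$. On $[0,1)$ define
$$\gamma=\frac{G''}{G'}=-\frac{g'}g,\qquad R=fG',\qquad A=\frac{R'}{G'}=f'+\gamma f,\qquad \omega=\frac{R''}{G''},\qquad\beta=\omega-A.$$
Then
$$A'=\gamma\beta,\qquad (G'\beta)'=G'\omega'.\tag{3}$$
For the nonlinearities (1), direct differentiation gives
$$G'=1+\frac{kp}{(1-p)(1-sp)},\qquad G''=\frac{k(1-sp^2)}{(1-p)^2(1-sp)^2},\qquad R=dp\Big(\frac k{1-sp}-\delta\Big),$$
$$A=\frac{d(1-p)}{h}\Big(\frac k{1-sp}-\delta(1-sp)\Big),\qquad \omega=2ds\cdot\frac{1-p}{1-sp}\cdot\frac{1-p}{1-sp^2}.\tag{4}$$
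The Taylor coefficients of $G'$ are positive, so $G''$ is increasing. Both fractions in $\omega$ have negative derivative, so $\omega'<0$. At the origin,
$$\gamma(0)=k,\qquad A(0)=f'(0)=-d\kappa,\qquad \beta(0)=2\lambda_*,\qquad f''(0)=2dk(s+\kappa).\tag{5}$$

**Lemma 6.** *Under (H), we have $\delta\theta\le1$, $k\ge\frac38$ and $w\le\frac{13}8s$. In particular $\kappa\le s$.*

*Proof.* Since $f=gR$ and $R(\theta)=0$, the inequality $f''(\theta)\ge0$ reads $R''(\theta)\ge2\gamma(\theta)R'(\theta)$. Here $R'(\theta)>0$. Using $1-s\theta=k/\delta$, we find
$$\frac{R''(\theta)}{2R'(\theta)}=\frac\delta{k\theta},\qquad \gamma(\theta)=\frac{\delta(1-s\theta^2)}{k(1-\theta)\big(\theta+(1-\theta)/\delta\big)}.$$
Therefore
$$\theta+\frac{1-\theta}\delta\ \ge\ \theta\,\frac{1-s\theta^2}{1-\theta}\ \ge\ \theta(1+\theta),$$
that is, $\delta\theta^2\le1-\theta$. It follows that $(\delta\theta)^2\le\delta(1-\theta)\le\delta(1-s\theta)=k\le1$.

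Also $\theta^2+\theta\le1$, so $\theta<5/8$. Since $k\ge1-s\theta$, we obtain $k\ge3/8$ and $w\le s(1+\theta)\le13s/8$. ∎

## 3. Global optimality when $D\mu_1\ge\lambda_*$

**Lemma 7.** *For $0\le p<1$, we have $\beta(p)\le2\lambda_*(1-p)$.*

*Proof.* Equality holds at $0$. Let $p>0$, $v=sp$ and
$$X=\frac{\beta(p)}{d(1-p)}-(2s+\kappa).$$
We must show $X\le0$. Insert $\delta=k+\kappa$, $1-v-h=p(1-v-k)$ and $\kappa p=\delta\theta v$ into (4). This gives
$$X=\Big[\frac{2s(1-p)}{(1-v)(1-sp^2)}-2s\Big]+\frac vh\Big[\delta\theta(1-v-k)-k\,\frac{2-v}{1-v}\Big].$$
Since $(1-p)(1+v)\le1-sp^2$, the first bracket is at most $2sv^2/(1-v^2)$. Also
$$sh=(s-v)(1-v)+kv\le(1-v)^2+kv.$$
Hence
$$\begin{aligned}\frac{(1+v)h}{v}X&\le 2v(1-v)+k\,\frac{2v^2-(2-v)(1+v)}{1-v}+\delta\theta(1+v)(1-v-k)\\&=2v(1-v)-k(2+3v)+\delta\theta(1+v)(1-v-k)\\&\le2v(1-v)-\tfrac38(2+3v)+(1+v)\big(\tfrac58-v\big)_+,\end{aligned}$$
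where the last step uses Lemma 6. For $v\le5/8$, the last expression equals $-\frac18+\frac v2-3v^2<0$. For $v\ge5/8$, it is at most $\frac12-\frac34<0$. ∎

Let $F=R\circ G^{-1}$, so that $G(\bar p)$ solves $\dot U=F(U)$ and $F'(G(p))=A(p)$. Let $\zeta(p)=\int_0^p\sqrt{G''}$.

**Proposition 8.** *For every measurable function $p$ on $\Omega$ with values in a compact subset of $[0,1)$,*
$$\langle F(G(p))\rangle-F(\langle G(p)\rangle)\le\lambda_*\operatorname{Var}\zeta(p).$$

*Proof.* **Step 1: reduction to a two-point inequality.** By (3), $G'\beta$ is strictly decreasing. So there is $p_1\in(0,1]$ with $\beta>0$ on $[0,p_1)$ and $\beta<0$ on $(p_1,1)$. Put
$$\tilde A(y)=A(\min(y,p_1)),\qquad \tilde R(y)=\int_0^y\tilde AG',\qquad\tilde F=\tilde R\circ G^{-1}.$$
Then $\tilde A'=\gamma\beta_+$, so $\tilde F$ is convex and $F-\tilde F$ is concave. Define
$$B(x,y)=\tilde R(x)-\tilde R(y)-\tilde A(y)\big(G(x)-G(y)\big).$$
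Apply Jensen's inequality to $F-\tilde F$, and then bound $\tilde F$ below by its tangent at $G(y)$. For every $y\in[0,1)$ this gives
$$\langle F(G(p))\rangle-F(\langle G(p)\rangle)\le\langle\tilde F(G(p))\rangle-\tilde F(\langle G(p)\rangle)\le\langle B(p,y)\rangle.$$
We may choose $y$ with $\zeta(y)=\langle\zeta(p)\rangle$. It therefore suffices to prove
$$B(x,y)\le\lambda_*(\zeta(x)-\zeta(y))^2\qquad\text{for }x,y\in[0,1).\tag{6}$$

**Step 2: the case $x\ge y$.** We have $\tilde A(y)\ge A(0)$, and
$$\tilde R''(r)=(\beta_++\tilde A)(r)\,G''(r)=\omega(\min(r,p_1))\,G''(r)\le\omega(0)G''(r).$$
Thus $\tilde R''-\tilde A(y)G''\le2\lambda_*\zeta'^2$. Since $\zeta'$ is increasing, Taylor's formula gives
$$B(x,y)\le2\lambda_*\int_y^x(x-r)\zeta'(r)^2\,dr\le2\lambda_*\int_y^x(\zeta(x)-\zeta(r))\zeta'(r)\,dr=\lambda_*(\zeta(x)-\zeta(y))^2.$$

**Step 3: the case $x<y$.** The function
$$(1-r)^2\zeta'(r)=\sqrt{k(1-sr^2)}\;\frac{1-r}{1-sr}$$
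is decreasing. Therefore
$$\zeta(y)-\zeta(x)\ge(1-y)^2\zeta'(y)\int_x^y\frac{dr}{(1-r)^2}\ge(1-y)(y-x)\zeta'(y).$$
Using the convexity of $G$, then Lemma 7 and this bound, we obtain
$$\partial_yB=\gamma(y)\beta_+(y)\big(G(y)-G(x)\big)\le\beta_+(y)\zeta'(y)^2(y-x)\le2\lambda_*\zeta'(y)\big(\zeta(y)-\zeta(x)\big).$$
Integrating in $y$ from $B(x,x)=0$ proves (6). ∎

**Proof of Theorem 1, 1 ⇒ 2.** Let $u$ be admissible and $U(t)=\langle G(p(t))\rangle$. By (2), Poincaré's inequality and Proposition 8,
$$U'=\langle F(G(p))\rangle-D\langle|\nabla\zeta(p)|^2\rangle\le F(U)-(D\mu_1-\lambda_*)\operatorname{Var}\zeta(p)\le F(U).$$
Since $U(0)\le c$, ODE comparison gives $U(t)\le G(\bar p(t))$. By Jensen's inequality, $G(\langle p(t)\rangle)\le U(t)$. Hence $\langle p(t)\rangle\le\bar p(t)$ for all $t$, and Lemma 5 concludes. ∎

The implication 2 ⇒ 3 is trivial. If $D\mu_1<\lambda_*$, then $T_\Omega<\infty$. So 3 ⇒ 1 follows from the first part of Corollary 3, proved in the next section.

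**Remark (general nonlinearities).** Let $f,g\in C^2[0,1]$ satisfy $f(0)=f(1)=g(1)=0$ and $g'<0$ on $[0,1]$. Then $R=f/g$ and $A=f'-g'R$ belong to $C^1[0,1]$, so $F''\circ G=gA'$ is bounded. Since $|\nabla\zeta(p)|^2=|g'(p)|\,|\nabla G(p)|^2$, Taylor's formula and Poincaré's inequality give
$$U'\le F(U)+\big(\tfrac12\sup F''-D\mu_1\min|g'|\big)\operatorname{Var}G(p).$$
So statement 2 of Theorem 1 holds for these nonlinearities as soon as $D\mu_1\ge\sup F''/(2\min|g'|)$.

## 4. The second variation

In Lemma 9 and the proof of Theorem 2, $f$ and $g$ are as general as in that theorem. Put $\xi=p-\bar p$ and $\xi_0=\xi(0)$. Taylor's formula for $G$ gives
$$-2\langle\xi_0\rangle=2g(a)(c-\langle u\rangle)+\langle W\xi_0^2\rangle,\qquad W=2g(a)\int_0^1(1-r)G''(a+r\xi_0)\,dr.\tag{7}$$
The function $W$ lies between two positive constants depending only on $g$ and $M$. It equals $\gamma(a)$ where $\xi_0=0$. Define
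$$Q_c(\eta)=-\int_0^Tf''(\bar p)E(t)\|S_t\eta\|^2\,dt+\frac{E(T)}{1-\bar p(T)}\|S_T\eta\|^2.$$
Expanding in eigenfunctions,
$$\gamma(a)\|\eta\|^2+Q_c(\eta)=\sum_{n\ge0}\sigma_c(D\mu_n)\langle\eta\varphi_n\rangle^2.\tag{8}$$

**Lemma 9.** *As $\varepsilon=\|\xi_0\|\to0$, uniformly for $c\in[0,M]$ and $0\le u\le M$,*
$$\frac{2\,(J_T(u)-J_T(c))}{|\Omega|(1-\bar p(T))E(T)}=2g(a)(c-\langle u\rangle)+\langle W\xi_0^2\rangle+Q_c(\xi_0)+o(\varepsilon^2).\tag{9}$$

*Proof.* Let $N=f(p)-f(\bar p)-f'(\bar p)\xi$, so that $\xi_t-D\Delta\xi=f'(\bar p)\xi+N$. Taking means and integrating in time,
$$\langle\xi(T)\rangle=E(T)\Big(\langle\xi_0\rangle+\int_0^T\frac{\langle N\rangle}E\,dt\Big).$$
So the left side of (9) equals
$$-2\langle\xi_0\rangle-2\int_0^T\frac{\langle N\rangle}E\,dt+\frac{\|\xi(T)\|^2}{(1-\bar p(T))E(T)}.\tag{10}$$

By comparison, $|\xi(t)|\le e^{LT}S_t|\xi_0|$. Thus $\|\xi(t)\|\le e^{LT}\varepsilon$ and $\|\xi(t)\|_\infty\le\min(1,C_t\varepsilon)$, where $C_t<\infty$ for $t>0$. Uniform continuity of $f''$ and dominated convergence in $t$ give
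$$\int_0^T\|N\|\,dt=o(\varepsilon),\qquad\int_0^T\Big|2\langle N\rangle-f''(\bar p)\|\xi\|^2\Big|\,dt=o(\varepsilon^2).$$
By Duhamel's formula, the first estimate implies $\sup_t\|\xi(t)-E(t)S_t\xi_0\|=o(\varepsilon)$. Substituting these estimates and (7) into (10) gives (9). ∎

**Proof of Theorem 2.** *Unstable case.* Suppose $0<c<M$ and $\sigma_c(D\mu_n)<0$ with $n\ge1$. The control $u=c+r\varphi_n$ is admissible for small $r$, and $\xi_0=rg(a)\varphi_n+O(r^2)$ in $L^\infty$. The right side of (9) is then
$$r^2g(a)^2\sigma_c(D\mu_n)+o(r^2)<0.$$
Since $\sigma_c(D\mu_n)$ is continuous in $c\in[0,M]$, this proves both negative statements.

*Stable case.* Let $c_0\in[0,M]$ be stable. We claim that there is $\varepsilon_0>0$ such that $J_T(u)>J_T(c)$ whenever $|c-c_0|<\varepsilon_0$, $u$ is admissible for the budget $c$, and $0<\|u-c\|<\varepsilon_0$.

Suppose not, and take counterexamples $(c_j,u_j)$ with $c_j\to c_0$ and $0<\varepsilon_j=\|\xi_0^j\|\to0$. After extraction, $\eta_j=\xi_0^j/\varepsilon_j$ converges weakly in $L^2$ to some $\eta$. By (9),
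$$2g(a_j)\frac{c_j-\langle u_j\rangle}{\varepsilon_j^2}+\langle W_j\eta_j^2\rangle+Q_{c_j}(\eta_j)\le o(1).\tag{11}$$
The first term is nonnegative and the other two are bounded, so the first is bounded too. Then (7) gives $\langle\xi_0^j\rangle=O(\varepsilon_j^2)$, whence $\langle\eta\rangle=0$.

Compactness of $S_t$ and dominated convergence give $Q_{c_j}(\eta_j)\to Q_{c_0}(\eta)$. The functions $W_j$ are uniformly bounded and converge in measure to $\gamma(a_0)$, where $a_0=G^{-1}(c_0)$. So $\sqrt{W_j}\,\eta_j$ converges weakly to $\sqrt{\gamma(a_0)}\,\eta$. By weak lower semicontinuity, (8) and (11),
$$\sum_{n\ge1}\sigma_{c_0}(D\mu_n)\langle\eta\varphi_n\rangle^2\le0.$$
Stability forces $\eta=0$, so $Q_{c_j}(\eta_j)\to0$. Now (11) gives $\langle W_j\eta_j^2\rangle\to0$. This contradicts $\|\eta_j\|=1$ and the lower bound on $W_j$, and proves the claim.

The $L^1$ and $L^2$ topologies agree on the admissible set, so the claim proves part 1.

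For part 2, an admissible $u$ with $\langle u\rangle=c$ satisfies $\|u-c\|^2\le c(M-c)$. When $c$ is near $c_0\in\{0,M\}$, the claim therefore covers every such $u\not\equiv c$. If $\langle u\rangle<c$, choose an admissible $\tilde u\ge u$ with mean $c$. Its solution satisfies $\tilde p\ge p$ and $\tilde p(T)\not\equiv p(T)$. Hence $J_T(u)>J_T(\tilde u)\ge J_T(c)$. ∎

**Proof of Corollary 3.** Let $\nu=2\lambda+d\kappa$. For $c=0$ we have $\bar p=0$ and $E=e^{-d\kappa t}$. So (5) gives
$$\nu\,\sigma_0(\lambda)=2k(\lambda-\lambda_*)+\big(\nu+2dk(s+\kappa)\big)e^{-\nu T}.$$
This is positive when $\lambda\ge\lambda_*$. When $\lambda<\lambda_*$, it has the sign of $\tau(\lambda)-T$. Part 1 now follows from Theorem 2, and this completes the proof of Theorem 1.

For part 2, let $0<a<\theta$. Then $\bar p\to0$, and $E=f(\bar p)/f(a)$ decays exponentially. As $(\lambda,T)\to(0,\infty)$,
$$\sigma_c(\lambda)\to\gamma(a)-\frac{f'(0)-f'(a)}{f(a)}=\frac{A(a)-A(0)}{f(a)}.$$
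Since $R$ is convex, $R'(0)<0$ and $0<g(a)<1$, we have
$$A(a)=g(a)R'(a)\ge g(a)R'(0)>R'(0)=A(0).$$
As $f(a)<0$, the limit is negative, and Theorem 2 applies. ∎

## 5. The budget threshold

**Lemma 10.** *There is $z\in[\theta,1)$ such that $f''>0$ on $[0,z)$ and $f''<0$ on $(z,1]$. With $\alpha=f''/\gamma$, we have $\alpha'\le0$, $\beta>0$ and $\beta'<0$ on $[0,z]$.*

*Proof.* **The sign of $f''$** (see also [1]). Put $q=\delta-1$, so that $f=d\,[\,kp(1+qp)/h-\delta p\,]$. Let
$$\chi=1+2qp-(s+qw)p^2,\qquad\psi=\tfrac12h\chi'-h'\chi.$$
Differentiation gives
$$f'=d\Big(\frac{k\chi}{h^2}-\delta\Big),\qquad f''=\frac{2dk\psi}{h^3},\qquad\psi'=-3s\chi,\qquad\psi(0)=q+w=s+\kappa.$$
By Lemma 6,
$$\psi(1)=\kappa-2s+s^2+sq(w-3)\le s^2-s<0.$$
Since $\chi$ is concave and $\chi(0)=1$, the function $\psi$ first decreases and then possibly increases. So $\psi$ has exactly one zero $z$ in $(0,1)$, and $\chi>0$ on $[0,z]$. By (H), $z\ge\theta$.

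**Monotonicity of $\alpha$.** Write $\gamma=k\ell/h$ with $\ell=\dfrac{1-sp^2}{(1-p)(1-sp)}$. Expanding in power series,
$$\frac{\ell'}\ell=\sum_{j\ge0}\Big[(1+s^{2j+1})p^{2j}+(1-s^{j+1})^2p^{2j+1}\Big]\ge1+s.$$
On $[0,z)$,
$$\frac{\alpha'}\alpha=-\frac{3s\chi}\psi-\frac{2h'}h-\frac{\ell'}\ell.$$
This is negative where $h'\ge0$.

Where $h'<0$, we have $h\le1$ and $-h'\le w$. Also $\chi'/\chi\le2q$, because $\chi$ is log-concave on $[0,z]$. Hence $\psi/\chi\le q+w=s+\kappa\le2s$. Moreover, $w\le13s/8$ gives
$$-\frac{h'}h\le s\,\frac{\frac{13}8-2p}{1-\frac{13}8p+p^2}\le\frac74s.$$
The last inequality is equivalent to $\frac18-\frac{27}{32}p+\frac74p^2\ge0$, and this quadratic has negative discriminant. Altogether,
$$\alpha'/\alpha\le-\tfrac32+\tfrac72s-(1+s)=\tfrac52(s-1)<0.$$

**The function $\beta$.** We have
$$h-h'=(1-p)(1-sp)-k(1-p)+(1-sp)+s(1-p)\ge0.$$
So $\gamma'/\gamma=\ell'/\ell-h'/h\ge s>0$. Since $f''(z)=0$, $f(z)\ge0$ and $f'(z)\ge f'(\theta)>0$,
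$$\gamma(z)\beta(z)=A'(z)=\gamma'(z)f(z)+\gamma(z)f'(z)>0.$$
As $G'\beta$ is decreasing, $\beta>0$ on $[0,z]$. There $\beta'=\omega'-\gamma\beta<0$. ∎

Let $H(t,p)=G(\Phi_{-t}(p))$. Then $H(t,\cdot)$ is the inverse of $P_t$, and $H_t+fH_p=0$.

**Lemma 11.** *For each $t\ge0$, the function $\Gamma(t,\cdot)=H_{pp}/H_p$ is positive near $1$, and $\Gamma_p>0$ at each of its zeros in $[0,1)$. So either it is positive everywhere, or it has exactly one zero, being negative before it and positive after it.*

*Proof.* At $t=0$ we have $\Gamma=\gamma>0$. Let $t>0$ and $y=\Phi_t(x)$. We use two identities:
$$\Phi_t'(x)\,\Gamma(t,y)=\gamma(x)-\int_0^tf''(\Phi_r(x))\Phi_r'(x)\,dr,\tag{12}$$
$$f(y)\,\Gamma(t,y)=A(x)-f'(y).\tag{13}$$
The first is the logarithmic derivative of $H_p(t,\Phi_t(x))\Phi_t'(x)=G'(x)$. The second follows by differentiating $f(y)H_p(t,y)=R(x)$.

*Case $y>z$.* Here $\theta<x<y$. If $x\ge z$, then $A(x)>f'(x)\ge f'(y)$, so $\Gamma(t,y)>0$. This proves positivity near $1$. It also shows that $x<z$ at a zero. Differentiating (13) at such a zero,
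$$f(y)\Gamma_p(t,y)=\frac{A'(x)}{\Phi_t'(x)}-f''(y)>0,$$
by Lemma 10.

*Case $y\le z$, with $\Gamma(t,y)=0$.* For $0\le r\le t$, the point $y_r=\Phi_r(x)$ lies between $\theta$ and $y$, hence in $[0,z]$. Set $\rho(r,x)=\Gamma(r,y_r)/\gamma(y_r)$. The equation for $H$ gives $\Gamma_t+f\Gamma_p+f'\Gamma+f''=0$. Since $A'=f''+(\gamma f)'$, this becomes
$$\partial_r\rho=-(1-\rho)\,\alpha(y_r)-\rho\,\beta(y_r),\qquad\rho(0,x)=1.$$
We have $\rho\le1$ on $[0,t]$, because $\partial_r\rho=-\beta<0$ whenever $\rho=1$. We also have $\rho\ge0$, because the right side of (12) is nonincreasing in time on $[0,t]$ and vanishes at time $t$.

The derivative $\rho_x$ vanishes at $r=0$ and solves
$$\partial_r\rho_x=(\alpha-\beta)\rho_x-\big[(1-\rho)\alpha'+\rho\beta'\big]\Phi_r'(x).$$
By Lemma 10, the source term is nonnegative, and it is positive near $r=0$. Thus $\rho_x(t,x)>0$. Since $\Gamma(t,y)=0$, this means $\Gamma_p(t,y)>0$. ∎

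We record two consequences.

First, $H/p$ extends smoothly to $p=0$, and tends to $+\infty$ as $p\to1$, locally uniformly in $t$. The function $pH_p-H$ vanishes at $0$ and has derivative $pH_{pp}$. By Lemma 11, there is $Y(t)\in[0,1)$ such that $(H/p)_p<0$ on $(0,Y(t))$ and $(H/p)_p>0$ on $(Y(t),1)$. Being the unique minimizer of $H/p$, the point $Y(t)$ is continuous in $t$. Consequently $u_*(t)=H(t,Y(t))$ is continuous and is the unique maximizer of $P_t(u)/u$. This ratio has positive derivative on $(0,u_*(t))$ and negative derivative on $(u_*(t),\infty)$.

Second, $(pf'-f)'=pf''$ and $f'(1)<0$. By Lemma 10, there is $p_*\in(z,1)$ such that $f(p)/p$ increases on $[0,p_*]$ and decreases on $[p_*,1]$. Let $\hat f(p)=r_*p$ on $[0,p_*]$ and $\hat f=f$ on $[p_*,1]$. Then $\hat f$ is concave and $C^1$, and $\hat f\ge f$.

**Proof of Theorem 4, part 1.** Let $u$ be admissible and $m(t)=\langle p(t)\rangle$. By Lemma 5, it suffices to show $m(T)\le\bar p(T)$. Let $t_1$ be the first time in $[0,T]$ at which $\bar p\ge p_*$, with $t_1=T$ if there is none. We first prove
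$$m(t_1)\le\bar p(t_1).\tag{14}$$
If $t_1=0$, this is Jensen's inequality for $G$. Otherwise, the assumption $c\ge c_*(T)$ gives
$$Y(t)\le\bar p(t)\le p_*\qquad\text{on }[0,t_1].$$

Let $Z(t)=\min_pH(t,p)/p=H_p(t,Y(t))>0$. Since the minimizer is unique and continuous, $Z$ is $C^1$, with
$$Z'=\partial_t(H/p)\big|_{p=Y}=-Z\,\frac{f(Y)}Y.$$
Here $f(Y)/Y$ means $f'(0)$ when $Y=0$. Define
$$\Psi(t,p)=\begin{cases}Z(t)\,p,&0\le p\le Y(t),\\ H(t,p),&Y(t)\le p<1.\end{cases}$$
The two pieces and both of their first derivatives agree on $p=Y(t)$. So $\Psi$ is $C^1$, and $\Psi_p$ is locally Lipschitz in $p$.

At the minimizer $Y(t)$ we have $H_{pp}\ge0$, so Lemma 11 gives $H_{pp}>0$ to its right. Hence $\Psi(t,\cdot)$ is convex and strictly increasing. Also $\Psi(0,\cdot)=G$.

For $p\ge Y$ we have $\Psi_t+f\Psi_p=0$. For $p<Y\le p_*$,
$$\Psi_t+f\Psi_p=Zp\Big(\frac{f(p)}p-\frac{f(Y)}Y\Big)\le0.$$
By (2), $\langle\Psi(t,p(t))\rangle$ is nonincreasing on $[0,t_1]$, whatever the diffusivity. Jensen's inequality gives
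$$\Psi(t_1,m(t_1))\le\langle u\rangle\le c=H(t_1,\bar p(t_1))=\Psi(t_1,\bar p(t_1)),$$
which proves (14).

If $t_1<T$, then on $[t_1,T]$ we have $m'=\langle f(p)\rangle\le\hat f(m)$ and $\bar p'=\hat f(\bar p)$. ODE comparison gives $m(T)\le\bar p(T)$. ∎

**Proof of part 2.** By continuity, there is $t_1\in(0,T)$ with $c<u_*(t_1)$. Choose $u_1$ with $c<u_1<\min(M,u_*(t_1))$. Let $u=u_1$ on a set of measure $c|\Omega|/u_1$, and $u=0$ elsewhere. This control is admissible.

As $D\to0$, Duhamel's formula, strong continuity of the heat semigroup and Gronwall's lemma give $p(t_1)\to P_{t_1}(u)$ in $L^2$. Thus
$$m(t_1)\to\frac c{u_1}P_{t_1}(u_1)>P_{t_1}(c)=\bar p(t_1).$$
Fix $D=D_1>0$ on $[0,t_1]$ small enough that $m(t_1)>\bar p(t_1)$.

Take $D=D_2$ on $(t_1,T]$. On that interval,
$$(\operatorname{Var}p)'\le-2(D_2\mu_1-L)\operatorname{Var}p,\qquad|m'-f(m)|\le L\sqrt{\operatorname{Var}p}.$$
As $D_2\to\infty$, it follows that $p(T)$ converges in $L^2$ to the constant $\Phi_{T-t_1}(m(t_1))$, which lies in $(\bar p(T),1)$. So $J_T(u)<J_T(c)$ for large $D_2$. ∎

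**Proof of part 3.** By Lemma 11, $u_*(t)=0$ if and only if $\Gamma(t,0)\ge0$. By (5) and (12), this condition reads
$$k-\frac{2k(s+\kappa)}\kappa\big(1-e^{-d\kappa t}\big)\ge0,$$
which is equivalent to $t\le T_0$.

For $c>0$, the inequality $c\ge u_*(t)$ is equivalent to $cP_t'(c)\le P_t(c)$. When $a>\theta$, we have $P_t'(c)=f(\bar p(t))/R(a)$, so it becomes
$$\frac{f(\bar p(t))}{\bar p(t)}\le\frac{R(a)}{G(a)}.$$
For $\theta<a\le p_*$, the trajectory $\bar p$ passes through $p_*$. For these $a$, therefore, $G(a)\ge\sup_tu_*(t)$ if and only if $R(a)\ge r_*G(a)$.

The last inequality fails near $a=\theta$. It holds at $a=p_*$, because $R(p_*)=r_*p_*G'(p_*)\ge r_*G(p_*)$. Hence $\sup_tu_*(t)=G(a_\infty)$. ∎

## 6. What remains open

Theorem 1 characterizes the pairs $(\Omega,D)$ for which the uniform release is always optimal. Our results do not decide global optimality for every individual choice of $(\Omega,D,T,c,M)$. The remaining cases have $D\mu_1<\lambda_*$ and a budget $c<c_*(T)$ that is neither unstable nor covered by part 2 of Theorem 2. The threshold $c_*(T)$ is exact when the diffusivity may vary in time; for constant diffusivities we claim only that it is sufficient. We also do not treat the borderline case in which $\min_{n\ge1}\sigma_c(D\mu_n)=0$.

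## References

1. L. Almeida, J. Bellver-Arnau, G. Peltier, N. Vauchelet, *Optimal strategies for Wolbachia mosquito replacement technique: influence of the carrying capacity on spatial releases*, ESAIM Control Optim. Calc. Var. 31 (2025), 57; arXiv:2309.04192.
2. L. Almeida, A. Haddon, C. Kermorvant, A. Léculier, Y. Privat, M. Strugarek, N. Vauchelet, J. P. Zubelli, *Optimal release of mosquitoes to control dengue transmission*, ESAIM Proc. Surveys 67 (2020), 16–29.
3. E. Casas, F. Tröltzsch, *Second order analysis for optimal control problems: improving results expected from abstract theory*, SIAM J. Optim. 22 (2012), 261–279.
4. D. Chafaï, *Entropies, convexity, and functional inequalities*, J. Math. Kyoto Univ. 44 (2004), 325–363.
5. E. Conway, D. Hoff, J. Smoller, *Large time behavior of solutions of systems of nonlinear reaction-diffusion equations*, SIAM J. Appl. Math. 35 (1978), 1–16.
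6. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
7. M. Duprez, R. Hélie, Y. Privat, N. Vauchelet, *Optimization of spatial control strategies for population replacement, application to Wolbachia*, ESAIM Control Optim. Calc. Var. 27 (2021), 74; arXiv:2012.04275.
8. J.-M. Ghidaglia, *Some backward uniqueness results*, Nonlinear Anal. 10 (1986), 777–790.
9. I. Mazari, G. Nadin, A. I. Toledo Marrero, *Optimisation of the total population size with respect to the initial condition for semilinear parabolic equations: two-scale expansions and symmetrisations*, Nonlinearity 34 (2021); arXiv:2104.01080.
10. G. Nadin, A. I. Toledo Marrero, *On the maximization problem for solutions of reaction–diffusion equations with respect to their initial data*, Math. Model. Nat. Phenom. 15 (2020), 71.
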